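\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\credit}{\operatorname{cr}}
\newcommand{\Build}{\textup{\texttt{BuildSchedule}}}
\newcommand{\Round}{\textup{\texttt{ScheduledMatching}}}
\newenvironment{algbox}[1]{\begin{tcolorbox}[colback=white,colframe=black,arc=0pt,boxrule=1pt]#1\smallskip\hrule\smallskip}{\end{tcolorbox}}
\allowdisplaybreaks

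\title{A $0.71$-Approximation for Weighted Stochastic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We study weighted bipartite matching in the \emph{query commit} model. Every edge has a known weight and exists independently with a known probability. An algorithm finds out whether an edge exists by querying it, and a successful query puts the edge in the matching. The benchmark is the expected weight of the best matching among the existing edges.

\smallskip
Derakhshan and Farhadi [SODA'23] were the first to beat the ratio $1-1/\eu$ for this problem. The best ratio known to us is $0.698$, due to Peng and Tang (2026). We give a polynomial-time $0.71$-approximation. This also improves the ratio $0.705$ known for unweighted graphs, and it extends to the price of information model. The proof is not computer-assisted.

\tableofcontents
\clearpage

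\section{Introduction}

In stochastic matching, the input is a bipartite graph $G=(A\cup B,E)$ in which edge $e$ has weight $w_e\ge 0$ and is \emph{realized} with probability $p_e$, independently of the other edges. The realization is hidden. In the query commit model, an algorithm repeatedly queries an edge whose end-points are both unmatched, and it must take that edge if it is realized. It is compared with a maximum weight matching of the realized subgraph.

Querying by decreasing weight gives ratio $1/2$. Gamlath, Kale, and Svensson~\cite{GKS} obtained $1-1/\eu$ by rounding a linear program, and Derakhshan and Farhadi~\cite{DF} improved this to $1-1/\eu+0.0014$. The ratio was then raised to $0.641$ by Chen, Huang, Li, and Tang~\cite{CHLT}, to $0.659$ by Huang, Sun, Wu, and Zhao~\cite{HSWZ}, and to $0.698$ by Peng and Tang~\cite{PT}. The last two results are computer-assisted analyses of variants of Ranking, and they do not use the probabilities $p_e$. For unweighted and vertex-weighted graphs, Chen, Huang, and Sun~\cite{CHS} obtained $0.705$. For independent edges with known probabilities, we improve on all of these ratios.

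\begin{tcolorbox}[colback=black!10,colframe=black!10,arc=0pt]
\textbf{Main Theorem.} (See Theorem~\ref{thm:main}.) Weighted stochastic matching on bipartite graphs admits a polynomial-time $0.71$-approximation in the query commit model.
\end{tcolorbox}

The guarantee holds edge by edge: for any feasible solution $\bx$ of the LP of~\cite{GKS}, we match each edge $e$ with probability at least $0.71x_e$. The algorithm fixes its query order before the first query. Parallel edges are allowed, and this gives the same ratio in the price of information model for arbitrary finitely supported distributions (Theorem~\ref{thm:poi}). The degree of the polynomial that bounds the running time is a very large constant.

\subsection{Our Techniques}\label{sec:tech}

\paragraph{The LP and earlier roundings.} The LP of~\cite{GKS} says that a set of edges at one vertex cannot contain a matched edge more often than it contains a realized edge. The roundings of~\cite{GKS,DF} let each vertex of $A$ propose to a neighbor, in one or two rounds. A vertex whose proposal fails is idle for the rest of the round.

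\paragraph{Our rounding procedure.} We treat the two sides symmetrically and never set a vertex aside. An edge can simulate many independent \emph{pieces}, each active with a small probability, as long as these probabilities add up to at most about $-\ln(1-p_e)$. We call this number the \emph{budget} of the edge. We put all the pieces in one list and run the greedy algorithm on the active ones. As in the contention resolution schemes of~\cite{EFGT,MMG}, each activation probability is tuned so that the piece joins the matching with a prescribed probability. A piece is expensive when its end-points are rarely free at the same time. So we need a lower bound on the probability that both are free, and an order that keeps every edge within its budget.

\paragraph{A correlation inequality.} The events that $v\in A$ is free and that $u\in B$ is free can be negatively correlated~\cite{MMG}, so their probabilities $q_v$ and $q_u$ cannot simply be multiplied. We track a second number for each vertex, the probability $z$ that none of its pieces has been active so far. Lemma~\ref{lem:corr} shows that, after a mild truncation of $z$,
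\[
\Pr[u\text{ and }v\text{ are free}]\ \ge\ q_uq_v-(q_u-z_u)(q_v-z_v).
\]
To see what this might give, suppose that the pieces are infinitesimal and that all vertices always have the same pair $(q,z)$. Then $\dd q/\dd z=2q-z$, so $(4q-2z-1)\eu^{-2z}$ is constant. When $z$ reaches $0$, each vertex is matched with probability $(3-\eu^{-2})/4\approx0.716$.

\paragraph{Choosing the order.} In general the vertices do not move in step, and an order that helps one end-point of an edge may hurt the other. We turn the invariant above into a potential function that works for \emph{every} order, at the price of lowering $0.716$ to $0.71$. It shows that if all the edges of a set $T$ exceed their budgets, then their pieces are substantially delayed by pieces from outside $T$. Moving a small fraction of those outside pieces to the end of the list therefore helps $T$. A local search based on this move finds a good order in polynomial time.

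\paragraph{What remains open.} We do not determine the optimal ratio. A natural next target is $3/4$. It is the largest $\alpha\le1$ with $(1-\alpha t)^2\ge\alpha(1-t)$ for all $t\in[0,1]$, which is the condition that arises if the vertices move in step and are free independently. Our correlation inequality is too weak to reach this value.

\subsection{Further Related Work}

The query commit model was introduced by Chen et al.~\cite{CIKMR}, with a limit on the number of queries per vertex. Costello, Tetali, and Tripathi~\cite{CTT} studied it without this limit, and Fu et al.~\cite{FTWWZ} treated weighted general graphs. In \emph{oblivious} matching~\cite{TWZ}, an adversary chooses the realized subgraph. The ratios of~\cite{HSWZ,PT} hold in that harder model, and ours is not claimed there. The price of information model is due to Singla~\cite{Singla}. Gamlath et al.\ obtained $1-1/\eu$ for bipartite matching in it, and~\cite{DF} outlined an improvement for distributions with supports of constant size.

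Several of our tools are standard. The monotonicity of greedy matching under deletion of a vertex goes back to the analysis of Ranking~\cite{KVV}. Ordering elements by independent, specially designed arrival times is an idea of Peng and Tang~\cite{PT22} for prophet inequalities. Our local search uses an exponential potential as in~\cite{PST}, and it selects its threshold in the manner of region growing~\cite{LR}.

\section{Preliminaries}

The graph $G=(A\cup B,E)$ has $m$ edges and may have parallel edges. Each $p_e$ lies in $(0,1]$. Let $\opt$ be the expected weight of a maximum weight matching of the realized subgraph. An algorithm is a $c$-approximation if the expected weight of its matching is at least $c\cdot\opt$.

\paragraph{General notations.} We write $E_v$ for the set of edges at $v$, and $x(F)=\sum_{e\in F}x_e$ for any vector indexed by edges. A vertex is \emph{free} if it is unmatched. Throughout, $\alpha$ is an absolute constant slightly larger than $0.71$, fixed in Lemma~\ref{lem:path}, and $\beta=1-\alpha$. We then fix $\eps\in(0,1/10]$ such that
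\begin{equation}\label{eq:eps}
\frac{(1-\eps)^2\,\alpha}{(1+\eps)^3(1+2\eps)}\ \ge\ 0.71 .
\end{equation}
Constants may depend on $\eps$ but not on the instance. We describe the algorithms with real arithmetic. Each list of pieces is evaluated by polynomially many Lipschitz operations, so polynomially many bits make the rounding errors negligible.

\paragraph{Organization of the paper.} Section~\ref{sec:lp} recalls the LP, and Section~\ref{sec:round} describes the algorithm. Section~\ref{sec:greedy} proves the correlation inequality. Section~\ref{sec:analysis} analyzes the local search and completes the proof. Two calculations are deferred to Appendix~\ref{app:proofs}, and Appendix~\ref{app:poi} treats the price of information.

\section{The Linear Program}\label{sec:lp}

We use the following LP of Gamlath et al.
\begin{equation}\label{lp}\tag{LP-Match}
\begin{aligned}
\max\quad&\sum_{e\in E}w_ex_e\\
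\text{s.t.}\quad&x(F)\le1-\prod_{e\in F}(1-p_e)&&\forall v\in A\cup B,\ \forall F\subseteq E_v,\\
&x_e\ge0&&\forall e\in E.
\end{aligned}
\end{equation}

\begin{lemma}[\cite{GKS}]\label{lem:lp}
The value of \ref{lp} is at least $\opt$, and an optimal solution can be computed in polynomial time.
\end{lemma}

Indeed, the edge marginals of the optimal matching are feasible, and separation is submodular function minimization. Neither fact is affected by parallel edges.

Fix a feasible $\bx$. Call $e$ \emph{tiny} if $x_e<\eps/m$, and let $E'$ be the set of the other edges. For $e\in E'$, define its \emph{budget} and its \emph{demand} by
\[
\lambda_e=\min\{-\ln(1-p_e),\ x_e/\eps\},\qquad d_e=\frac{\alpha x_e}{(1+\eps)^2},
\]
where $-\ln0=\infty$. Since $x_e\le p_e$ and $x(E_v)\le1$, we have
\begin{equation}\label{eq:sizes}
d_e\le\min\{1,\lambda_e\},\qquad \lambda_e\ge\eps/m,\qquad \lambda(E_v\cap E')\le1/\eps .
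\end{equation}

\begin{claim}\label{clm:demand}
For every vertex $v$ and every $F\subseteq E_v\cap E'$, we have $d(F)\le\frac{\alpha}{1+\eps}\bigl(1-\eu^{-\lambda(F)}\bigr)$.
\end{claim}

The proof is in Appendix~\ref{app:proofs}.

\section{The Rounding Procedure}\label{sec:round}

The procedure has two parts. The first, \Build, is deterministic and makes no queries. The second, \Round, turns its output into a random query order.

\subsection{Schedules}

A \emph{state} is a point of the convex set $D=\{(q,z):0<z\le q\le1,\ q\ge\beta\}$. For a state $s=(q,z)$, put
\[
\hat z=\min\{z,\ 2q-\tfrac12\},\qquad r=2q-\hat z .
\]
Thus $0<\hat z\le z$ and $r\ge1/2$. For two states $s,s'$, define
\begin{equation}\label{eq:Pi}
\Pi(s,s')=\max\bigl\{\,q\hat z'+q'\hat z-\hat z\hat z',\ \ qz',\ \ q'z\,\bigr\}.
\end{equation}
This will be our lower bound on the probability that two vertices are both free. The first expression in~\eqref{eq:Pi} equals $(\hat zr'+\hat z'r)/2$, and it also equals $qq'-(q-\hat z)(q'-\hat z')$. It is nondecreasing in each of $q,q',\hat z,\hat z'$. This gives the following.

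\begin{observation}\label{obs:Pi}
The function $\Pi$ is nondecreasing in each coordinate, and $\beta\max\{z,z'\}\le\Pi(s,s')\le qq'$.
\end{observation}

\begin{definition}[schedule]
A schedule is a list of \emph{pieces} $(e_1,\mu_1),\dots,(e_k,\mu_k)$, where $e_i\in E'$ and the \emph{masses} $\mu_i>0$ of the pieces of each edge $e$ sum to at most $d_e$. Every vertex starts in state $(1,1)$. If the end-points of $e_i$ are in states $s,s'$ just before piece $i$, then the \emph{rate} of this piece is
\[
\pi_i=\mu_i/\Pi_i,\qquad\text{where }\ \Pi_i=\Pi(s,s'),
\]
and each end-point changes its state by the rule $(q,z)\mapsto(q-\mu_i,\ (1-\pi_i)z)$. We require $\pi_i<1$ for all $i$. The \emph{load} of an edge $e$ is $L_e=\frac1{\lambda_e}\sum_{i:e_i=e}\pi_i$.
\end{definition}

The states stay in $D$. Claim~\ref{clm:demand} gives $q\ge\beta$, and $z\le q$ is preserved because $\mu_i\le\pi_iq$.

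We want a schedule that meets all the demands and has no load much above $1$. The algorithm below adds the demands in small installments and repairs the loads after each one. Let $W=(m/\eps)^2$ and $K_0=\eps^{-1}\ln W$. The step size $\eta$ is the reciprocal of an integer and is fixed in Section~\ref{sec:converge}.

\begin{algbox}{\textbf{Algorithm 1.} \Build}
Start with the empty schedule, and perform $1/\eta$ rounds of the following.
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item For each $e\in E'$, append the piece $(e,\eta d_e)$.
\item While some load exceeds $1+\eps$:
\begin{enumerate}[itemsep=2pt]
\item Write $T_t=\{e\in E':L_e\ge t\}$. Let $\theta$ be a value of $t$ that maximizes $\lambda(T_t)\,\eu^{K_0t}$, and let $T=T_\theta$.
\item Multiply the mass of every piece of every edge outside $T$ by $1-\eta$.
\item For each $e\in E'\setminus T$, append one piece with the total mass that $e$ has just lost.
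\end{enumerate}
\end{enumerate}
\end{algbox}

\begin{lemma}\label{lem:schedule}
\Build{} runs in polynomial time. In the schedule it returns, each $e\in E'$ has total mass $d_e$ and load at most $1+\eps$, and every rate is at most $\eps$. Moreover, every $\Pi_i$ is at least a positive constant $\Pi_0$.
\end{lemma}

We prove this lemma in Section~\ref{sec:analysis}.

\subsection{From a Schedule to Queries}

Given probabilities $\tilde\pi_i<1$, the \emph{greedy process} makes piece $i$ \emph{active} with probability $\tilde\pi_i$, independently. It scans the list and adds each active piece whose end-points are both free to the matching. Let $P_i$ be the probability that both end-points of $e_i$ are free just before piece $i$. This number depends only on $\tilde\pi_1,\dots,\tilde\pi_{i-1}$, and it can be estimated by simulation without any queries.

\begin{algbox}{\textbf{Algorithm 2.} \Round}
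\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item Compute a schedule with \Build, and let $k$ be its length.
\item For $i=1,\dots,k$, use simulation to find an estimate $\tilde P_i$, intended to lie in $[P_i,(1+\eps)P_i]$, and set
\[
\tilde\pi_i=\frac{\mu_i}{(1+2\eps)\max\{\tilde P_i,\Pi_i\}}.
\]
\item Independently for each $e\in E'$, choose at most one position. A position $i$ with $e_i=e$ is chosen with probability
\[
\frac{\tilde\pi_i}{p_e}\prod_{j<i:\,e_j=e}(1-\tilde\pi_j).
\]
\item Keep each tiny edge independently with probability $x_e/p_e$. Put the kept tiny edges before position $1$, in a fixed order.
\item Go through the edges that have a position, in order. Query each one whose end-points are both free.
\end{enumerate}
\end{algbox}

\begin{theorem}[Main Theorem]\label{thm:main}
For every bipartite multigraph and every feasible solution $\bx$ of \ref{lp}, \Round{} runs in polynomial time and matches each edge $e$ with probability at least $0.71x_e$. With an optimal $\bx$, it is a $0.71$-approximation in the query commit model.
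\end{theorem}

\section{Properties of the Greedy Process}\label{sec:greedy}

In this section we show that $P_i\ge\Pi_i$, and we deduce the guarantee of \Round{} from Lemma~\ref{lem:schedule}. By the \emph{run without $v$} we mean the greedy process with the same active pieces, except that the pieces at $v$ are deleted. We start with the standard monotonicity property. It is the only place where we use that $G$ is bipartite.

\begin{fact}\label{fact:mono}
Let $v$ and $u$ be on opposite sides. If $u$ is free at some time in the full run, then it is free at that time in the run without $v$.
\end{fact}

\begin{proof}
Say $v\in A$. We show two statements by induction over the pieces: a vertex of $B$ that is free in the full run is free in the run without $v$, and a vertex of $A\setminus\{v\}$ that is free in the run without $v$ is free in the full run. A piece at $v$ cannot violate either statement. Consider an active piece $(v',u')$ with $v'\in A\setminus\{v\}$. If the run without $v$ takes it, then $v'$ was free in the full run, so $u'$ is matched in the full run after this piece. If the full run takes it, then $u'$ was free in the run without $v$, so $v'$ is matched in that run after this piece. Both statements are preserved.
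\end{proof}

\begin{lemma}[correlation inequality]\label{lem:corr}
Consider the greedy process on any list of pieces. Let $v\in A$ and $u\in B$, and let $s_v=(q_v,z_v)$ and $s_u=(q_u,z_u)$ be states. Suppose that each $t\in\{u,v\}$ is free at the end with probability at least $q_t$, and has no active piece with probability at least $z_t$. Then the probability $P$ that $u$ and $v$ are both free at the end is at least $\Pi(s_u,s_v)$.
\end{lemma}

\begin{proof}
Both vertices are free if $v$ has no active piece and $u$ is free in the run without $v$. These two events are independent, so Fact~\ref{fact:mono} gives $P\ge z_vq_u$. Symmetrically, $P\ge z_uq_v$. It remains to prove $P\ge Q$, where $Q=q_u\hat z_v+q_v\hat z_u-\hat z_u\hat z_v$.

Call a piece \emph{direct} if it joins $u$ to $v$. Let $\zeta>0$ be the probability that no direct piece is active, and let $\kappa=(1-\zeta)/\zeta$. Let $\mathcal R$ be the run without both $u$ and $v$. Let $C_u$ be the event that no active, non-direct piece at $u$ arrives while its other end-point is free in $\mathcal R$. Define $C_v$ in the same way.

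The full run agrees with $\mathcal R$ until $u$ or $v$ is matched. Hence both end up free exactly when $C_u$ and $C_v$ hold and no direct piece is active. Likewise, $C_u$ is exactly the event that $u$ is free at the end of the run without $v$. Put $Y_t=\Pr[C_t\mid\mathcal R]$. Given $\mathcal R$, the events $C_u$ and $C_v$ depend on disjoint sets of non-direct pieces, so
\begin{equation}\label{eq:PY}
P=\zeta\,\E[Y_uY_v].
\end{equation}

We need two bounds on $Y_t$. First, $C_t$ holds if no non-direct piece at $t$ is active. Therefore
\begin{equation}\label{eq:Ymin}
Y_t\ge\hat z_t/\zeta\quad\text{always}.
\end{equation}
Second, consider the event that $C_u$ and $C_v$ hold and some direct piece is active. It has probability $\kappa P$, and on it the full run matches $u$ to $v$. By Fact~\ref{fact:mono}, $C_t$ also contains the disjoint event that $t$ is free in the full run. Therefore
\begin{equation}\label{eq:Ymean}
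\E[Y_t]\ge q_t+\kappa P .
\end{equation}

By~\eqref{eq:Ymin}, $(Y_u-\hat z_u/\zeta)(Y_v-\hat z_v/\zeta)\ge0$. Expand this product, and apply~\eqref{eq:PY}, \eqref{eq:Ymean} and $1/\zeta=1+\kappa$. With $S=\hat z_u+\hat z_v$, we obtain
\begin{equation}\label{eq:boot}
P\ \ge\ \hat z_v\E[Y_u]+\hat z_u\E[Y_v]-\frac{\hat z_u\hat z_v}{\zeta}\ \ge\ Q+\kappa\,(SP-\hat z_u\hat z_v).
\end{equation}
Suppose that $\kappa S\ge1$. By~\eqref{eq:PY} and~\eqref{eq:Ymin}, $P\ge\hat z_u\hat z_v/\zeta\ge\kappa\hat z_u\hat z_v$. So $SP\ge\hat z_u\hat z_v$, and~\eqref{eq:boot} gives $P\ge Q$.

Now suppose that $\kappa S<1$. Since $r_u,r_v\ge1/2$, we have $Q=(\hat z_ur_v+\hat z_vr_u)/2\ge S/4$. Hence $SQ\ge S^2/4\ge\hat z_u\hat z_v$. Then~\eqref{eq:boot} gives $P-Q\ge\kappa S(P-Q)$, and again $P\ge Q$.
\end{proof}

\begin{lemma}\label{lem:round}
Given a schedule as in Lemma~\ref{lem:schedule}, Steps 2--5 of \Round{} are well defined, take polynomial time, and match each edge $e$ with probability at least $0.71x_e$.
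\end{lemma}

\begin{proof}
Using $\pi_i\le\eps$ and $t/(1+t)\le1-\eu^{-t}$, we have
\[
\tilde\pi_i\le\frac{\pi_i}{1+2\eps}\le\frac{\pi_i}{1+\eps+\pi_i}\le1-\eu^{-\pi_i/(1+\eps)}.
\]
Since $L_e\le1+\eps$, it follows that $\prod_{i:e_i=e}(1-\tilde\pi_i)\ge\eu^{-\lambda_e}\ge1-p_e$. So the probabilities in Step~3 sum to at most $1$.

Suppose that the estimates before piece $i$ lie in their intended ranges. Then each piece $j<i$ joins the matching of the greedy process with probability $\tilde\pi_jP_j\le\mu_j$, and it is active with probability at most $\pi_j$. The states of the schedule therefore satisfy the hypotheses of Lemma~\ref{lem:corr} for the first $i-1$ pieces, and $P_i\ge\Pi_i\ge\Pi_0$. By a Chernoff bound, $O(\log(k/\eps)/(\eps^2\Pi_0))$ simulations give $\tilde P_i\in[P_i,(1+\eps)P_i]$ with probability at least $1-\eps/k$. So with probability at least $1-\eps$ all the estimates are in range. In that case, each piece $i$ joins the matching with probability
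\[
\tilde\pi_iP_i\ge\frac{\mu_i}{(1+\eps)(1+2\eps)}.
\]

In the greedy process, only the first active piece of an edge can join the matching. The probability that $i$ is the first active piece of $e$ equals the probability that $e$ is realized and receives position $i$. In both settings, different edges are independent. Thus, if no tiny edge is both kept and realized, Step~5 has the same output distribution as the greedy process. This condition is independent of the edges of $E'$ and holds with probability at least $1-\eps$. So each $e\in E'$ is matched with probability at least
\[
\frac{(1-\eps)^2d_e}{(1+\eps)(1+2\eps)}\ge0.71x_e,
\]
by~\eqref{eq:eps}. A tiny edge is matched if it is the only tiny edge that is kept and realized, which has probability at least $(1-\eps)x_e$.
\end{proof}

\section{Analysis of BuildSchedule}\label{sec:analysis}

\subsection{A Potential for Vertex States}

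We give a vertex credit when its $q$ decreases and charge it when its $z$ decreases. Lemma~\ref{lem:pair} says that the two end-points of a piece never lose credit in total. Lemma~\ref{lem:path} says that a vertex loses credit if it ends up with too little mass for the drop in its $z$.

For $y\in[0,1]$ and $r\ge1/2$, let
\[
\ell_0(y,r)=\eu^{y}+(2r-1)\eu^{-y},\qquad \ell(y,r)=\max\{\ell_0(y,r),\,2r\}.
\]
For $y>0$, we have $\ell=\ell_0$ exactly when $2r-1\le\eu^y$. For a state $s$, define
\[
a(s)=\ell(\hat z,r)^{-2}\le1,\qquad b(s)=a(s)\,\hat z\,r .
\]

\begin{lemma}\label{lem:pair}
For all states $s,s'$, we have $\bigl(a(s)+a(s')\bigr)\,\Pi(s,s')\ge b(s)+b(s')$.
\end{lemma}

\begin{proof}
Let $(y_0,r_0)$ and $(y_1,r_1)$ be the pairs $(\hat z,r)$ of the two states, and write $a_0,a_1,b_0,b_1$ for their values of $a$ and $b$. Let $(y,r)$ move along the segment from the first pair to the second as $t$ goes from $0$ to $1$. Put $\Delta y=y_1-y_0$, $\Delta r=r_1-r_0$, and
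\[
h(t)=\frac{r\,\Delta y+y\,\Delta r}{\ell(y,r)^2}.
\]
Expanding gives
\[
h(0)-h(1)=(a_0+a_1)(y_0r_1+y_1r_0)-2b_0-2b_1 .
\]
Since $\Pi(s,s')\ge(y_0r_1+y_1r_0)/2$, it suffices to show that the Lipschitz function $h$ is nonincreasing.

Put $\xi=\Delta y/y$ and $\nu=\Delta r/r$. For almost every $t$,
\[
h'(t)=-\frac{2yr}{\ell^2}\Bigl(U\xi^2+(U+V-1)\xi\nu+V\nu^2\Bigr),
\qquad U=\frac{y\,\partial_y\ell}{\ell},\quad V=\frac{r\,\partial_r\ell}{\ell},
\]
where the derivatives are those of a branch that attains the maximum in $\ell$. The quadratic form is nonnegative if
\begin{equation}\label{eq:UV}
U,V\in[0,1]\quad\text{and}\quad\sqrt U+\sqrt V\ge1,
\end{equation}
because then $-2\sqrt{UV}\le U+V-1\le UV\le2\sqrt{UV}$.

On the branch $2r$, we have $U=0$ and $V=1$. On the branch $\ell_0$, put $\omega=(2r-1)\eu^{-2y}$, so that $0\le\omega\le\eu^{-y}$. Then
\[
U=\frac{y(1-\omega)}{1+\omega}\in[0,1],\qquad V=\frac{\eu^{-2y}+\omega}{1+\omega}\in[0,1].
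\]
Both $y$ and $1-\omega$ are at least $1-\eu^{-y}$. Hence
\[
\sqrt{y(1-\omega)}\ \ge\ 1-\eu^{-y}\ \ge\ \sqrt{1+\omega}-\sqrt{\eu^{-2y}+\omega},
\]
which gives~\eqref{eq:UV}.
\end{proof}

Call a polygonal path $\gamma$ in $D$ \emph{admissible} if it starts at $(1,1)$, both coordinates are nonincreasing along it, and $|\dd q|\ge\beta|\dd z|$ on each segment. Its \emph{credit} is
\[
\credit(\gamma)=\int_\gamma\Bigl(a\,|\dd q|-\frac bz\,|\dd z|\Bigr).
\]

\begin{lemma}\label{lem:path}
There are absolute constants $\alpha>0.71$ and $c_0>0$ with the following property. If an admissible path $\gamma$ ends at a state $(q^*,z^*)$ with $1-q^*\le\alpha(1-z^*)$, then $\credit(\gamma)\le-c_0(1-z^*)$.
\end{lemma}

\begin{proof}
Every numerical comparison below is strict at $\alpha=0.71$ and involves quantities that are continuous in $\alpha$. We take $\alpha>0.71$ so close to $0.71$ that all of them remain true.

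The quantity $q-\beta z$ is nonincreasing along $\gamma$. It starts at $\alpha$ and ends at a value of at least $\beta+(\alpha-\beta)z^*\ge\beta$. So every point of $\gamma$ satisfies
\begin{equation}\label{eq:strip}
\beta(1+z)\le q\le\alpha+\beta z .
\end{equation}
Write $\rho=4q-2z-1$ and $\varphi(t)=t\eu^{-2t}$. If $\rho\ge0$, then $\hat z=z$ and $\rho=2r-1$. If $\rho<0$, then $\hat z=2q-1/2$ and $r=1/2$. Define the potential
\[
\psi(q,z)=\begin{cases}\dfrac{1}{4(1+\rho\,\eu^{-2z})}&\text{if }\rho\ge0,\\[2ex]\dfrac{1+\eu^{-2\hat z}-\eu^{-2z}}{4}&\text{if }\rho<0.\end{cases}
\]
It is continuously differentiable, with
\[
(-\partial_q\psi,\ \partial_z\psi)=\begin{cases}\bigl(\ell_0(z,r)^{-2},\ r\,\ell_0(z,r)^{-2}\bigr)&\text{if }\rho\ge0,\\ \bigl(\eu^{-2\hat z},\ \tfrac12\eu^{-2z}\bigr)&\text{if }\rho<0.\end{cases}
\]
Let the \emph{error} be $\credit(\gamma)-\bigl(\psi(q^*,z^*)-\psi(1,1)\bigr)$. We bound its integrand in three regions.

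\medskip\noindent\textbf{Region 0: $0\le\rho\le\eu^z$.} Here $a=-\partial_q\psi$ and $b/z=\partial_z\psi$, so the integrand is zero.

\medskip\noindent\textbf{Region 1: $\rho>\eu^z$.} Here $q>1/2$. By~\eqref{eq:strip} we have $r\le2\alpha-(1-2\beta)z$, which forces $z<1/2$. The integrand is $(\ell_0^{-2}-\ell^{-2})(r|\dd z|-|\dd q|)$. This is at most $f_1(z)|\dd z|$, where
\[
f_1(z)=\max\Bigl\{\bigl(\ell_0(z,r)^{-2}-\ell(z,r)^{-2}\bigr)(r-\beta)\ :\ \tfrac12\le r\le2\alpha-(1-2\beta)z\Bigr\}.
\]

\medskip\noindent\textbf{Region 2: $\rho<0$.} Here $z\le q<1/2$, and~\eqref{eq:strip} gives $z>\frac{\beta-1/4}{1/2-\beta}>0.19$. The integrand is $\frac{\varphi(z)-\varphi(\hat z)}{2z}|\dd z|$. By~\eqref{eq:strip} and $q\ge z$, we have
\[
\hat z\ge y(z):=\max\{2\beta(1+z),\,2z\}-\tfrac12 .
\]
As $\varphi$ is increasing on $[0,1/2]$, the integrand is at most $f_2(z)|\dd z|$, where
\[
f_2(z)=\frac{\max\{0,\ \varphi(z)-\varphi(y(z))\}}{2z}.
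\]

The functions $f_1$ on $[0,1/2]$ and $f_2$ on $[0.19,1/2]$ are nonnegative and jointly continuous in $z$ and $\alpha$. The following calculation is in Appendix~\ref{app:proofs}.

\begin{claim}\label{clm:numbers}
For $\alpha=0.71$, both $\int_0^{1/2}f_1\,\dd z$ and $\int_{0.19}^{1/2}\max\{f_1,f_2\}\,\dd z$ are less than $0.00461$.
\end{claim}

If $\gamma$ avoids Region~2, the first integral bounds the error. Otherwise, since $q$ is nonincreasing, all visits to Region~1 precede the visits to Region~2. They then have $z>0.19$ as well, and the second integral bounds the error. So the error is always less than $0.00461$. It is zero if $z^*\ge1/2$.

The hypothesis $1-q^*\le\alpha(1-z^*)$ implies
\[
\psi(q^*,z^*)\le\frac1{4(1+g(z^*))},\qquad\text{where }\ g(z)=\bigl(4\beta-1+(4\alpha-2)z\bigr)\eu^{-2z}.
\]
Also $\psi(1,1)=\frac{1}{4(1+g(1))}$. The function $g$ is positive and log-concave on $[0,1]$, and $g(1/2)>g(0)>g(1)$. At $\alpha=0.71$, these three values are $0.58/\eu$, $0.16$ and $\eu^{-2}$.

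If $z^*\le1/2$, then $g(z^*)\ge g(0)$. At $\alpha=0.71$,
\[
\frac1{4(1+g(1))}-\frac1{4(1+g(0))}=0.220199\ldots-0.215517\ldots>0.00468 .
\]
Hence $\credit(\gamma)<0.00461-0.00468=-0.00007$. If $z^*\ge1/2$, log-concavity gives
\[
g(z^*)\ge g(1)\Bigl(1+2(1-z^*)\ln\frac{g(1/2)}{g(1)}\Bigr).
\]
There is no error in this case, so $\credit(\gamma)\le-c_0(1-z^*)$ for a small enough $c_0>0$.
\end{proof}

\subsection{Overloaded Edges Are Delayed by Other Edges}

For $\delta\in(0,\eps]$, call a schedule \emph{$\delta$-tame} if all its loads are at most $3$ and all its rates are at most $\delta$. By~\eqref{eq:sizes}, the rates at a vertex then sum to at most $3/\eps$. So all states and pieces of such a schedule satisfy
\begin{equation}\label{eq:floor}
q\ge z\ge\hat z\ge\eu^{-6/\eps}\qquad\text{and}\qquad\Pi_i\ge\Pi_0:=\tfrac14\eu^{-6/\eps}.
\end{equation}

Fix $T\subseteq E'$, and call a piece a \emph{$T$-piece} if its edge is in $T$. For a $T$-piece $i$ at a vertex $v$, let $I_{i,v}$ be the total rate of the earlier pieces at $v$ that are not $T$-pieces. Summing over the $T$-pieces at $v$, put
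\[
\Lambda_v=\sum_i\pi_i,\qquad J_v=\sum_i\pi_iI_{i,v}.
\]

\begin{lemma}\label{lem:delay}
There are constants $\delta\in(0,\eps]$ and $c_1>0$ such that the following holds in every $\delta$-tame schedule. If all edges of $T$ have load at least $1$, then $\sum_vJ_v\ge c_1\lambda(T)$.
\end{lemma}

\begin{proof}
In this proof, $c$, $C$ and $C'$ are positive constants that do not depend on $\delta$.

For each vertex $v$, we build a path $\gamma_v$ that records only the $T$-pieces. It starts at $(\bar q,\bar z)=(1,1)$. For each $T$-piece $i$ at $v$, in order, it moves in a straight line by $(-\mu_i,-\sigma_i)$, where
\[
\sigma_i=\min\{\pi_i\bar z,\ \mu_i/\beta\}.
\]
Let $s=(q,z)$ be the state of $v$ in the schedule just before piece $i$. We claim that at this moment
\begin{equation}\label{eq:close}
0\le\bar q-q\le I_{i,v},\qquad0\le\bar z-z\le I_{i,v},\qquad\pi_iz\le\sigma_i\le\pi_i\bar z .
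\end{equation}
The third statement follows from $\bar z\ge z$ and $\mu_i\ge\beta z\pi_i$ (Observation~\ref{obs:Pi}). It implies that a $T$-piece keeps $\bar z-z$ nonnegative and does not increase it. A $T$-piece also leaves $\bar q-q$ unchanged. Any other piece $j$ at $v$ increases each difference by an amount in $[0,\pi_j]$. This proves~\eqref{eq:close} by induction.

The path $\gamma_v$ is admissible. Indeed, $\mu_i\ge\beta\sigma_i$ and $\bar q\ge\beta$. The inequality $\bar z\le\bar q$ is preserved because either $\sigma_i\ge\mu_i$, or $\sigma_i=\pi_i\bar z$ while $\mu_i\le\pi_i\bar q$.

\medskip\noindent\textbf{Lower bound on the credit.} The functions $a$ and $b/z$ are bounded and Lipschitz on the states with $z\ge\eu^{-6/\eps}$. By~\eqref{eq:close}, the segment of piece $i$ stays within $\pi_i+I_{i,v}$ of $s$ in each coordinate, and $|\sigma_i-\pi_iz|\le\pi_iI_{i,v}$. So this segment contributes at least
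\[
a(s)\mu_i-b(s)\pi_i-C\pi_i(\delta+I_{i,v})
\]
to $\credit(\gamma_v)$. Since $\mu_i=\pi_i\Pi_i$, Lemma~\ref{lem:pair} shows that the terms $a(s)\mu_i-b(s)\pi_i$ of the two end-points have a nonnegative sum. Therefore
\begin{equation}\label{eq:lower}
\sum_v\credit(\gamma_v)\ge-C\delta\sum_v\Lambda_v-C\sum_vJ_v .
\end{equation}

\medskip\noindent\textbf{Upper bound on the credit.} Let $(q^*,z^*)$ be the end of $\gamma_v$, and put $X_v=1-\eu^{-\Lambda_v}$. As $\Lambda_v\le3/\eps$, we have $X_v\ge\Lambda_v/(1+3/\eps)$. The loads in $T$ are at least $1$, so $\Lambda_v\ge\lambda(T\cap E_v)$. Claim~\ref{clm:demand} then gives
\[
1-q^*\le d(T\cap E_v)\le\frac{\alpha X_v}{1+\eps}.
\]
By~\eqref{eq:close}, each step satisfies $\bar z-\sigma_i\le(1-\pi_i)\bar z+\pi_iI_{i,v}$. Hence $1-z^*\ge X_v-J_v$.

If $J_v\le\frac{\eps}{1+\eps}X_v$, then $1-z^*\ge X_v/(1+\eps)$. Lemma~\ref{lem:path} applies and gives $\credit(\gamma_v)\le-c_0X_v/(1+\eps)$. Otherwise, $\Lambda_v$ is at most a constant times $J_v$, and $\credit(\gamma_v)\le\Lambda_v$ because $a\le1$ and $\mu_i\le\pi_i$. In both cases,
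\begin{equation}\label{eq:upper}
\credit(\gamma_v)\le-c\Lambda_v+C'J_v .
\end{equation}

Take $\delta=\min\{\eps,c/(2C)\}$. Then~\eqref{eq:lower} and~\eqref{eq:upper} give
\[
(C+C')\sum_vJ_v\ge\frac c2\sum_v\Lambda_v\ge c\,\lambda(T).\qedhere
\]
\end{proof}

\subsection{Convergence of the Local Search}\label{sec:converge}

Fix $\delta$ and $c_1$ as in Lemma~\ref{lem:delay}, and write \emph{tame} for $\delta$-tame. Set
\[
c_2=c_1\Pi_0^2,\qquad K=\Bigl(1+\frac8{c_2\Pi_0}\Bigr)K_0,\qquad\eta=\Bigl\lceil\frac{K}{\delta\Pi_0}\Bigr\rceil^{-1}.
\]
Thus $K=O(\ln W)$ and $K\eta=\Omega(1)$. Also $\eta/\Pi_0\le K\eta/\Pi_0\le\delta$.

\begin{observation}\label{obs:append}
Take a tame schedule with loads at most $2$. For each edge $e$, append at most one piece of mass at most $\eta d_e$, without exceeding its demand. Then the schedule remains tame, and each load grows by at most $\eta/\Pi_0$.
\end{observation}

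\begin{proof}
Append the pieces one at a time. By~\eqref{eq:floor}, applied to the current states, the next piece has rate at most $\eta d_e/\Pi_0$. Now use $d_e\le\min\{1,\lambda_e\}$.
\end{proof}

\begin{lemma}\label{lem:step}
Take a tame schedule with loads at most $2$, and a set $T$ of edges with loads at least $1$. After Steps 2(b) and 2(c) of \Build, the schedule is tame, and:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item the load of each edge outside $T$ has grown by at most $\eta/\Pi_0$;
\item the load of each $e\in T$ has dropped by at least some $\Delta_e\in[0,\eta]$, where $\sum_{e\in T}\lambda_e\Delta_e\ge c_2\eta\lambda(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider Step 2(b). By induction along the list and the monotonicity of $\Pi$, no coordinate of any state decreases and no rate increases. The rate of a piece that is not a $T$-piece is multiplied by at most $1-\eta$. Observation~\ref{obs:append}, applied to Step 2(c), now gives tameness and~(i).

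Let $i$ be a $T$-piece with end-points $u$ and $v$, and consider the state of $v$ just before it. Its $q$ has grown by at least $\eta\Pi_0I_{i,v}$, because $\mu_j\ge\Pi_0\pi_j$ for every piece $j$. Its $z$ has grown by at least $\eta zI_{i,v}\ge\eta\Pi_0I_{i,v}$, because $1-(1-\eta)\pi_j\ge(1-\pi_j)(1+\eta\pi_j)$. The same holds at $u$. By~\eqref{eq:floor}, each of the three expressions in~\eqref{eq:Pi} has therefore grown by at least
\[
t_i=\eta\Pi_0^2(I_{i,u}+I_{i,v}).
\]
The new value of $\Pi_i$ is at most $1$, so the new rate is at most $(1-t_i)\pi_i$. Take $\Delta_e=\frac1{\lambda_e}\sum_{i:e_i=e}\pi_it_i$. Then $\Delta_e\le2\eta\Pi_0^2\cdot6/\eps\le\eta$. By Lemma~\ref{lem:delay},
\[
\sum_{e\in T}\lambda_e\Delta_e=\eta\Pi_0^2\sum_vJ_v\ge c_2\eta\lambda(T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schedule}]
We may assume that $E'$ is nonempty. Let $\lambda_{\min}$ be the smallest budget, so that $\lambda(E')\le W\lambda_{\min}$ by~\eqref{eq:sizes}. Define
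\[
\Phi=\sum_{e\in E'}\lambda_e\eu^{KL_e}.
\]
Suppose that a round starts with a tame schedule whose loads are at most $1+\eps$, as the first round does. After Step~1, the schedule is tame by Observation~\ref{obs:append}, and
\begin{equation}\label{eq:Phi}
\Phi\le W\lambda_{\min}\,\eu^{K(1+2\eps)}.
\end{equation}
Since $\ln W\le\eps K$, inequality~\eqref{eq:Phi} implies that all loads are at most $1+3\eps\le2$. We show that each iteration of Step~2 keeps the schedule tame and decreases $\Phi$. In particular, \eqref{eq:Phi} holds throughout the round.

Let $L_{\max}>1+\eps$ be the largest load. The choice of $\theta$ gives $\lambda(E')\eu^{K_0\theta}\ge\lambda_{\min}\eu^{K_0L_{\max}}$, so $\theta\ge L_{\max}-\eps>1$. Hence Lemma~\ref{lem:step} applies to $T$. The choice of $\theta$ also gives $\lambda(T_t)\le\lambda(T)\eu^{K_0(\theta-t)}$ for all real $t$. Therefore
\begin{align*}
\sum_{e\notin T}\lambda_e\eu^{KL_e}&=\int_{-\infty}^{\theta}K\eu^{Kt}\bigl(\lambda(T_t)-\lambda(T)\bigr)\,\dd t\\
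&\le\frac{K_0}{K-K_0}\,\lambda(T)\eu^{K\theta}=\frac{c_2\Pi_0}{8}\,\lambda(T)\eu^{K\theta}.
\end{align*}
For $t\in[0,1]$, we have $\eu^{-t}\le1-t/2$ and $\eu^t\le1+2t$. By Lemma~\ref{lem:step}, the iteration decreases $\Phi$ by at least
\[
\frac K2\,\eu^{K\theta}\sum_{e\in T}\lambda_e\Delta_e-\frac{2K\eta}{\Pi_0}\sum_{e\notin T}\lambda_e\eu^{KL_e}
\ \ge\ \frac{c_2K\eta}{4}\,\lambda(T)\eu^{K\theta}\ \ge\ \frac{c_2K\eta}{4}\,\lambda_{\min}.
\]
By~\eqref{eq:Phi}, the round ends after $O(W\eu^{2K})=W^{O(1)}$ iterations. It ends with a tame schedule whose loads are at most $1+\eps$.

There are $1/\eta=O(\ln W)$ rounds, and each step adds at most $m$ pieces, so the running time is polynomial. Step~2 preserves the total mass of each edge, so the final masses equal the demands. The bounds on the rates and on $\Pi_i$ follow from tameness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
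By Lemmas~\ref{lem:schedule} and~\ref{lem:round}, the algorithm runs in polynomial time and matches each edge $e$ with probability at least $0.71x_e$. For an optimal $\bx$, Lemma~\ref{lem:lp} shows that its expected weight is at least $0.71\sum_ew_ex_e\ge0.71\cdot\opt$.
\end{proof}

\appendix

\section{Omitted Proofs}\label{app:proofs}

\subsection{Omitted Proofs of Section~\ref{sec:lp}}

\begin{proof}[Proof of Claim~\ref{clm:demand}]
Let $F_1$ be the set of edges of $F$ with $\lambda_e=-\ln(1-p_e)$. Put $X_1=x(F_1)$, $X_2=x(F\setminus F_1)$, and $X=X_1+X_2\le1$. The LP constraint for $F_1$ gives $\eu^{-\lambda(F_1)}\le1-X_1$. Also $\eu^{-\lambda(F\setminus F_1)}=\eu^{-X_2/\eps}\le\eps/(\eps+X_2)$. Hence
\[
1-\eu^{-\lambda(F)}\ \ge\ \frac{X_2+\eps X_1}{X_2+\eps}\ \ge\ \frac{X}{1+\eps}.
\]
The last step holds because $(X_2+\eps X_1)(1+\eps)\ge X_2+\eps X\ge X(X_2+\eps)$. Multiplying by $\alpha/(1+\eps)$ proves the claim.
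\end{proof}

\subsection{Omitted Proofs of Section~\ref{sec:analysis}}

\begin{proof}[Proof of Claim~\ref{clm:numbers}]
Here $\beta=0.29$.

\medskip\noindent\textbf{The function $f_1$.} Put $\rho=2r-1$, so that $\rho\le1.84-0.84z$. The expression that defines $f_1$ vanishes unless $\rho>\eu^z$. Since $\eu^{0.41}>1.5>1.84-0.84\cdot0.41$, we have $f_1(z)=0$ for $z\ge0.41$.

Suppose that $\rho>\eu^z$. Then $\ell=1+\rho$, while $\ell_0\ge2\sqrt\rho$ by the AM--GM inequality. Also $r-\beta\le0.8r$, because $r\le1.42$. Therefore
\[
(\ell_0^{-2}-\ell^{-2})(r-\beta)\le\Bigl(\frac1{4\rho}-\frac1{(1+\rho)^2}\Bigr)\cdot0.4(1+\rho)=\frac{(\rho-1)^2}{10\rho(1+\rho)}\le\frac{\rho-1}{60}.
\]
The last step uses $\rho(1+\rho)-6(\rho-1)=(\rho-2)(\rho-3)\ge0$. So $f_1(z)\le0.014(1-z)$, and
\[
\int_0^{1/2}f_1\,\dd z\le0.014\Bigl(0.41-\frac{0.41^2}2\Bigr)<0.00457 .
\]

\medskip\noindent\textbf{The function $f_2$ on $[0.19,0.41]$.} Let $N(z)=\varphi(z)-\varphi(0.08+0.58z)$, so that $f_2(z)\le\max\{0,N(z)\}/(2z)$. Both arguments of $\varphi$ lie in $[0.19,0.41]$. On this interval, $-\varphi''(t)=4(1-t)\eu^{-2t}$ lies in $[1,2.3]$. Hence $N''\le-1+0.58^2\cdot2.3<0$, and $N$ is concave. Direct evaluation gives
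\[
N(0.23)=0.00593\ldots,\qquad N(0.3)=0.011812\ldots,\qquad N'(0.3)=0.047824\ldots
\]
The tangent line at $0.3$ shows that $N(z)\le0.048z-0.0025$. The function $zN'(z)-N(z)$ is decreasing and is positive at $0.3$, so $N(z)/z$ is increasing on $[0.19,0.3]$. Thus $f_2\le N(0.23)/0.46<0.013$ on $[0.19,0.23]$.

\medskip\noindent\textbf{The function $f_2$ on $[0.41,0.5]$.} Here $y(z)\ge2z-1/2\ge0.32$. Since $\varphi'(t)=(1-2t)\eu^{-2t}$,
\[
f_2(z)\le\frac{\eu^{-0.64}}{0.82}\int_{2z-1/2}^{z}(1-2t)\,\dd t=\frac{3\eu^{-0.64}}{0.82}\Bigl(\frac12-z\Bigr)^2\le2\Bigl(\frac12-z\Bigr)^2 .
\]

\medskip
We have $f_1<0.012$ on $[0.19,0.41]$ and $f_1=0$ on $[0.41,0.5]$. This gives the following bounds.
\[
\begin{array}{c|c|c}
\text{interval}&\text{upper bound on }\max\{f_1,f_2\}&\text{upper bound on the integral}\\\hline
{[0.19,\,0.23]}&0.013&0.00052\\
{[0.23,\,0.41]}&0.024-0.00125/z&0.00360\\
{[0.41,\,0.50]}&2(1/2-z)^2&0.000486
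\end{array}
\]
The last column sums to $0.004606<0.00461$.
\end{proof}

\section{The Price of Information (PoI)}\label{app:poi}

In this model, each edge $e$ of a bipartite graph has an independent value $X_e\ge0$ with an explicitly given finite distribution. Inspecting $e$ costs $c_e>0$ and reveals $X_e$. There is no commitment. A policy outputs a matching $M$ of inspected edges, and its utility is the value of $M$ minus all the inspection costs.

\begin{theorem}\label{thm:poi}
There is a polynomial-time policy whose expected utility is at least $0.71$ times that of the optimal policy.
\end{theorem}

Let $\tau_e$ solve $\E[\max\{X_e-\tau_e,0\}]=c_e$, and let $V_e=\min\{X_e,\tau_e\}$. As in~\cite{Singla,GKS}, we rely on the following result of Kleinberg, Waggoner, and Weyl.

\begin{fact}[\cite{KWW}]\label{fact:kww}
The expected utility of any policy is at most $\E[\sum_{e\in M}V_e]$. Equality holds if every inspected edge with $X_e>\tau_e$ belongs to $M$.
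\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:poi}]
Ignore the edges with $\tau_e\le0$. Replace each other edge $e$ by independent parallel copies, one for each positive value $w$ of $V_e$. This copy has weight $w$ and probability $\Pr[V_e=w\mid V_e\le w]$. The largest weight of a realized copy, taken to be $0$ if there is none, is distributed as $V_e$. By Fact~\ref{fact:kww}, the value $\opt$ of this multigraph is at least the optimal utility.

Apply \Round{} to the multigraph with an optimal LP solution, and condition on the estimates made in Step~2. Let $t_e$ be the earliest position of a realized copy of $e$, or $\infty$ if no realized copy has a position. The variables $t_e$ are independent, their distributions are easy to compute, and they determine which original edges are matched.

Let $H_e(t)$ be the probability that both end-points of $e$ are free at position $t$ when the copies of $e$ are deleted, and let $H_e(\infty)=0$. This function is nonincreasing. It is the probability that $e$ is matched given the outcomes of its own copies, when these give $t_e=t$. By the rearrangement inequality, the expected weight collected from the copies of $e$ is at most
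\begin{equation}\label{eq:coupled}
\E\bigl[V_e(R_e)\,H_e(t_e(R_e))\bigr].
\end{equation}
Here $R_e$ is uniform on $[0,1]$, and we represent $V_e$ as a nonincreasing function of $R_e$ and $t_e$ as a nondecreasing function of $R_e$.

We now give a policy that collects~\eqref{eq:coupled} from every edge. Since $c_e>0$, the largest value of $V_e$ is $\tau_e$. Let $\theta_e=\Pr[V_e=\tau_e]$, and draw $R'_e$ uniformly from $[0,\theta_e]$. Scan the positions in order. At position $t_e(R'_e)$, inspect $e$ if both its end-points are free.
\begin{itemize}[itemsep=0pt]
\item If $X_e\ge\tau_e$, set $R_e=R'_e$ and match $e$ at once.
\item Otherwise, draw $R_e$ uniformly from the interval on which $V_e(\cdot)$ takes the observed value. Then $R_e\ge\theta_e\ge R'_e$. Match $e$ at position $t_e(R_e)$ if this is finite and both end-points are still free.
\end{itemize}
For the analysis, define $R_e$ by the same rule when $e$ is not inspected. Such an edge could not have been matched at position $t_e(R_e)$ in any case. The variables $R_e$ are then independent and uniform, and the policy outputs the greedy matching for the positions $t_e(R_e)$. It matches every inspected edge with $X_e>\tau_e$. By Fact~\ref{fact:kww}, its expected utility is the sum of~\eqref{eq:coupled} over the edges. Averaging over the estimates and applying Theorem~\ref{thm:main}, this is at least $0.71\cdot\opt$.
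\end{proof}

\end{document}
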